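\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\N{\mathbb N}\def\C{\mathbb C}
\def\cK{\mathcal K}\def\cL{\mathcal L}
\def\ep{\varepsilon}\def\et{\eta}\def\ga{\gamma}\def\si{\sigma}
\def\la{\lambda}\def\ka{\kappa}\def\de{\delta}\def\Om{\Omega}\def\La{\Lambda}
\def\ot{\otimes}\def\one{\mathbf 1}\def\Id{\mathrm{Id}}
\def\su{U_q(\mathfrak{su}(1,1))}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ph}{ph}

\begin{document}
\title[The dual of extended quantum $SU(1,1)$]
{Generators for the dual of the extended quantum $SU(1,1)$ group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
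The normalizer of $SU(1,1)$ in $SL(2,\C)$ has a deformation as a locally compact
quantum group. Groenevelt, Koelink and Kustermans proved that the von Neumann
algebra of its dual is generated by the quantized enveloping algebra $\su$ and
two partial isometries. We give a short proof of this theorem. The Casimir
operator is identified as a Friedrichs extension, which gives its graded
commutation relations at once. The dual Haar weight and the unitarity of the
multiplicative unitary then reduce its spectral analysis to bounded Jacobi
operators on a half-line. No little $q$-Jacobi functions and no
${}_2\varphi_1$-identities are needed. The decomposition of the left regular
corepresentation follows.
\end{abstract}

\maketitle

\section*{Preamble}

Definitions and statements are collected in Sections
\ref{sec:group}--\ref{sec:decomp}, and the proofs follow in Sections
\ref{sec:gen}--\ref{sec:corep}. The two computations with $q$-series that we
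need are in the appendix. No result of \cite{GKK} is used. References to that
paper, in the numbering of its arXiv version, serve for credit and comparison.

\section{Introduction}

Woronowicz \cite{Wor} showed that the comultiplication of quantum $SU(1,1)$
cannot be realized by Hilbert space operators. Following Korogodsky \cite{Kor},
Koelink and Kustermans \cite{KK} deformed the normalizer of $SU(1,1)$ in
$SL(2,\C)$ instead, and obtained a locally compact quantum group $(M,\Delta)$ in
the sense of \cite{KV1,KV2}. A second construction is due to De Commer
\cite{DC}. The dual von Neumann algebra $\hat M$ was determined by Groenevelt,
Koelink and Kustermans \cite[Thm.~4.13]{GKK}: it is generated by the operators
$K$, $E$ coming from $\su$ and two partial isometries $U_0^{+-}$, $U_0^{-+}$.
They went on to decompose the left regular corepresentation. Their results
underlie later work such as \cite{CK,C1,C2}, and we know of no other proof.

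The purpose of this paper is to prove the generator theorem, for the same four
operators, by a much shorter route. Several ingredients come from \cite{GKK}:
the splitting of the GNS-space into blocks on which the Casimir operator $\Om$
is a Jacobi operator, the use of contiguous relations and a boundary term to
show that $E$ is affiliated to $\hat M$, and the idea of reading off the action
of $\hat M$ from the asymptotics of eigenfunctions. The corner algebra in Lemma
\ref{lem:corner} is in the spirit of the graded quantum Gelfand pair studied by
Caspers \cite{C1}. The simplification comes from three observations.

First, $\Om$ is a Friedrichs extension on each block. Such an extension respects
all symmetries, so the dual modular conjugation maps $\Om$ to $\pm\Om$, with a
sign depending on the block. This yields the graded commutation relations. It
replaces the second commutator computation and the analysis of self-adjoint
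extensions in \cite[\S\S8.1--8.2, App.~C, D.2]{GKK}.

Second, $\hat M$ acts faithfully on a family of blocks on which $\Om$ is a
bounded Jacobi operator on a half-line. Hence the spectral theory of the
unbounded, doubly infinite Jacobi operators can be deduced. In \cite{GKK} it is
an input, supplied by the little $q$-Jacobi transform.

Third, the standard basis of the GNS-space is, up to scalars, the image of a
spanning family of $\hat M$ under the dual GNS-map. Questions about operators
thereby become questions about vectors. In particular the multipliers that
\cite{GKK} evaluates as ${}_2\varphi_1$-series never have to be computed.

Besides the construction in \cite{KK} and general operator theory, we use two
classical facts: the support of the orthogonality measure of the
Al-Salam--Chihara polynomials, and the discrete Levinson theorem. Both are stated
where they are needed. We do not treat the comultiplication of $\hat M$, the
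complementary series or the summation formulas of \cite{GKK}.

Section \ref{sec:group} recalls the quantum group, and Sections \ref{sec:dual}
and \ref{sec:decomp} state the results. Section \ref{sec:gen} deals with $K$ and
$E$, and Section \ref{sec:cas} with $\Om$. The main theorem is proved in Section
\ref{sec:main} and the decomposition in Section \ref{sec:corep}.

\section{The extended quantum $SU(1,1)$ group}\label{sec:group}

Fix $0<q<1$, and let $\N=\{1,2,\dots\}$ and $I_q=-q^{\N}\cup q^{\Z}$. Put
\begin{gather*}
\chi(x)=\log_q|x|,\qquad \ka(x)=\sgn(x)x^2,\qquad \rho(x)=\sqrt{1+\ka(x)},\\
\nu(x)=q^{\frac12(\chi(x)-1)(\chi(x)-2)},\qquad \mu(\la)=\tfrac12(\la+\la^{-1}).
\end{gather*}
We abbreviate $(z)_n=\prod_{i=0}^{n-1}(1-zq^{2i})$ and use the entire function
\[
\Psi(\alpha;\beta;z)=\sum_{n\ge0}
\frac{(\alpha)_n(\beta q^{2n})_\infty}{(q^2)_n}(-1)^nq^{n(n-1)}z^n .
\]
For $p,x,y\in I_q$ with $pxy>0$ let
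\begin{equation}\label{eq:a}
\begin{split}
a_p(x,y)={}&c_q\,s(x,y)(-1)^{\chi(p)}(-\sgn y)^{\chi(x)}\,|y|\,\nu(py/x)
\sqrt{\frac{(-\ka(p))_\infty(-\ka(y))_\infty}{(-\ka(x))_\infty}}\\
&\times\Psi\bigl(-q^2/\ka(y);\,q^2\ka(x/y);\,q^2\ka(x/p)\bigr).
\end{split}
\end{equation}
Here $c_q>0$ is a constant, and $s(x,y)$ is $-1$ if $x>0>y$ and $1$ otherwise.
For all other arguments $a_p(x,y)=0$. By \cite[Prop.~3.5]{KK},
\begin{equation}\label{eq:sym}
\begin{split}
a_p(x,y)&=(-1)^{\chi(py)}\sgn(x)^{\chi(x)}\,|y/p|\,a_y(x,p)\\
&=\sgn(p)^{\chi(p)}\sgn(x)^{\chi(x)}\sgn(y)^{\chi(y)}\,a_p(y,x).
\end{split}
\end{equation}

The following description is from \cite[\S4]{KK}. The GNS-space
$\cK=L^2(\mathbb T)\ot\ell^2(I_q)\ot\ell^2(I_q)$ has the standard orthonormal
basis $f_{m,p,t}$, where $m\in\Z$ and $p,t\in I_q$. The algebra
$M=L^\infty(\mathbb T)\ot B(\ell^2(I_q))$ acts on the first two factors. The Haar
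weight is two-sided invariant, with GNS-map
$\La(x)=\sum_t|t|^{-1}xf_{0,t,t}$. The multiplicative unitary is given by
\begin{equation}\label{eq:W}
W^*(f_{m',t,s}\ot f_{m_2,p_2,t_2})=\sum_{p,t_1\in I_q}
\Bigl|\frac{t_2}{t_1}\Bigr|\,a_{t_2}(t,t_1)\,a_{p_2}(p,p_1)\,
f_{m'+m_2-m_1,p,s}\ot f_{m_1,p_1,t_1},
\end{equation}
where $m_1=\chi(tp_2/pt_2)$ and $p_1=\sgn(p_2t_2)q^{m_2}pt_1/t$.

The dual algebra $\hat M$ is the $\si$-weak closure of the slices
$(\omega\ot\Id)(W)$, and $W\in M\ot\hat M$. The dual Haar weight $\hat\varphi$
has an injective GNS-map $\hat\La$ into $\cK$, and
\begin{equation}\label{eq:dualGNS}
\hat\La\bigl((\omega\ot\Id)(W)\bigr)=\xi\quad\text{if}\quad
\omega(x^*)=\langle\xi,\La(x)\rangle\ \text{ for all }x\in D(\La);
\end{equation}
see \cite{KV1,KV2}. The modular conjugations of the two weights are the
antiunitaries
\begin{equation}\label{eq:J}
Jf_{m,p,t}=f_{-m,t,p},\qquad
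\hat Jf_{m,p,t}=(-1)^m\sgn(p)^{\chi(p)}\sgn(t)^{\chi(t)}f_{-m,p,t},
\end{equation}
and $\hat J\hat M\hat J=\hat M'$. The formula for $\hat J$ is the identity
$\hat J\La(x)=\La(R(x)^*)$ of \cite[Prop.~2.11]{KV2}, with the unitary antipode
$R$ given in \cite[Prop.~4.14]{KK}.

\section{The dual von Neumann algebra}\label{sec:dual}

To $f_{m,p,t}$ we attach its left and right \emph{weights} $k,l$ and its
\emph{sector} $(\ep,\et)$:
\[
k=\chi(p/t)-m,\qquad l=\chi(p/t)+m,\qquad \ep=\sgn t,\qquad \et=\sgn p .
\]
We always write $\ga=\ep\et$. For $b=(k,l,\ep,\et)$ with $k\equiv l \pmod 2$, the
\emph{block} $\cK_b$ is the closed span of the basis vectors with these data. In
\cite{GKK} it is denoted $\cK(q^l,\frac12(k-l),\ep,\et)$. Inside a block
$p=\ga q^{(k+l)/2}t$, so we write $\de_t$ for the basis vectors and regard
vectors as functions of $t$. In the sector $(+,+)$ the variable $t$ runs through
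$q^{\Z}$, and we call the block \emph{two-sided}. Otherwise $t$ runs through a
sequence tending to $0$, and the block is \emph{one-sided}.

Let $c=q-q^{-1}$, and let $\cK_0$ be the linear span of the basis. On $\cK_0$
define $K_0f_{m,p,t}=q^{k/2}f_{m,p,t}$ and
\begin{equation}\label{eq:E}
cE_0f_{m,p,t}=q^{(k+1)/2}\ep\,\rho(t/q)\,f_{m-1,p,t/q}
-q^{-(k+1)/2}\et\,\rho(p)\,f_{m-1,qp,t}.
\end{equation}
Let $E_0^\dag$ be the formal adjoint, and let $K$, $E$ be the closures of $K_0$,
$E_0$. These are the generators of $\su$ from \cite[Def.~4.1, 4.3]{GKK}. The
operator $E$ raises $k$ by $2$ and preserves $l,\ep,\et$. The Casimir operator is
the self-adjoint operator
\[
\Om=\bigoplus_b\bigl(\tfrac12c^2E^*E-\mu(q^{k+1})\bigr)\big|_{\cK_b},
\]
that is, the closure of $\frac12(c^2E^*E-qK^2-q^{-1}K^{-2})$. Put
$K'=\hat JK\hat J$ and $\Om'=\hat J\Om\hat J$. Then $K'=q^{l/2}$ on $\cK_b$.

\begin{prop}\label{prop:aff}
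The operators $K$, $E$ and $\Om$ are affiliated to $\hat M$. On each block,
$\Om'=\ga\Om$.
\end{prop}

Write $\mu_n=\mu(q^n)$ for $n\in\N$. Subsets of
$[-1,1]\cup\{\pm\mu_n\mid n\in\N\}$ are given Lebesgue measure on $[-1,1]$ and
counting measure elsewhere.

\begin{prop}\label{prop:spec}
For each $b=(k,l,\ep,\et)$ there is a unitary $\Upsilon_b\colon\cK_b\to L^2(I_b)$
that turns $\Om$ into multiplication by $x$. The set $I_b$ consists of $[-1,1]$
and those points $\pm\mu_n$ with $n\equiv k+1\pmod2$ that satisfy the following
conditions.
\[
\begin{array}{c|c|c}
(\ep,\et)&\mu_n\in I_b&-\mu_n\in I_b\\ \hline
(+,+)&\text{always}&\min(k,l)>n\ \text{ or }\ \max(k,l)<-n\\
(+,-)&l>n&k>n\\
(-,+)&l<-n&k<-n\\
(-,-)&\text{never}&\min(k,l)<-n\ \text{ and }\ \max(k,l)>n
\end{array}
\]
\end{prop}

The remaining generators are defined through the asymptotics of eigenfunctions.
Let $b$ be a block for which Proposition \ref{prop:spec} holds. Since $\Om$
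commutes with complex conjugation, we may take the functions
$g_b(x,t)=(\Upsilon_b\de_t)(x)$ to be real. For almost every $x$, the function
$g_b(x,\cdot)$ is a non-zero solution of the eigenvalue equation of the Jacobi
matrix \eqref{eq:Jac} below. It is square summable if $|x|>1$.

The discrete Levinson theorem \cite{BL} says the following. Suppose that the
coefficients of a second order recurrence converge with summable error, and that
the limiting recurrence has distinct non-zero characteristic roots
$\zeta_1,\zeta_2$. Then there are solutions $\zeta_i^{\,j}(1+o(1))$ as
$j\to\infty$. In our case the error is $O(t^2)$ as $t\to0$, and for $x=\mu(\la)$
the roots are $(-\ga\la)^{\pm1}$. Hence, for almost every $x=\mu(\la)\in I_b$
with $|\la|\ge1$,
\begin{equation}\label{eq:A}
g_b(x,t)=\Re\bigl(A_b(\la)(-\ga\la)^{-\chi(t)}\bigr)
+o\bigl(|\la|^{-\chi(t)}\bigr),\qquad t\to0,
\end{equation}
for a unique $A_b(\la)\ne0$, taken real if $\la$ is real. When a function of
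$\la$ is regarded as a function of $x$, we choose $\la$ with $|\la|\ge1$ and
$\Im\la\ge0$. We write $\ph z=z/|z|$ and $\ph0=0$.

\begin{defn}\label{def:U}
Let $(\si,\tau)$ be $(+,-)$ or $(-,+)$. For each $k\in\Z$ choose a Borel function
$\theta_k=\theta_k^{\si\tau}$ of modulus one. For $b=(k,l,\ep,\et)$ put
\begin{equation}\label{eq:bprime}
b'=(k,l,\si\ep,\tau\et),\qquad \varsigma=\ep^{(1-\si)/2}\et^{(1-\tau)/2}.
\end{equation}
The partial isometry $U^{\si\tau}$ maps $\cK_b$ into $\cK_{b'}$ by
\[
(\Upsilon_{b'}U^{\si\tau}\Upsilon_b^*g)(x)=
\varsigma\,\theta_k(x)\,\ph\Bigl(\frac{A_{b'}(\la)}{A_b(-\la)}\Bigr)\,g(-x),
\qquad x=\mu(\la)\in I_{b'}\cap(-I_b),
\]
and the left hand side is $0$ for all other $x$.
\end{defn}

This does not depend on the choice of the real transforms $\Upsilon_b$.

\begin{thm}\label{thm:main}
For every choice of the functions $\theta_k^{\si\tau}$, the von Neumann algebra
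$\hat M$ is generated by $K$, $E$, $U^{+-}$ and $U^{-+}$.
\end{thm}

\begin{remark}
This contains \cite[Thm.~4.13]{GKK}. In \cite[\S9.1]{GKK}, the partial isometry
$U_0^{\si\tau}$ is defined by the multiplier
$\varsigma A_{b'}(\la)/A_b(-\la)$ times a factor written there as
$\nu_0^\tau(\la;p)E(\la;p,m)/E(-\la;p,m)$, where $p=q^l$ and $m=\frac12(k-l)$.
That factor depends on the block only through $pq^{2m}=q^k$ and the parity of
$l$, which is the parity of $k$. The whole multiplier has modulus one. So
$U_0^{\si\tau}=U^{\si\tau}$ when $\theta_k$ is the phase of that factor.
\end{remark}

\section{The left regular corepresentation}\label{sec:decomp}

By Proposition \ref{prop:aff}, the commuting operators $K'$ and $\Om'$ are
affiliated to $\hat M'$. So $W$ can be disintegrated over their joint spectrum.
Let $W_{l,x}$ be the component belonging to $K'=q^{l/2}$ and $\Om'=x$. Let $D_l$
consist of the points $\mu_n$, and the points $-\mu_n$ with $n<|l|$, where
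$n\in\N$ and $n\equiv l+1\pmod 2$.

\begin{thm}\label{thm:decomp}
We have
\[
W\cong\bigoplus_{l\in\Z}\Bigl(\int_{[-1,1]}^\oplus W_{l,x}\,dx\ \oplus\
\bigoplus_{x\in D_l}W_{l,x}\Bigr).
\]
For $x\in D_l$ the corepresentation $W_{l,x}$ is irreducible. As a $\su$-module it
is the sum of a strange series, a positive discrete series and a negative
discrete series representation. For almost every $x\in[-1,1]$, the
corepresentation $W_{l,x}$ is the sum of two inequivalent irreducible
corepresentations.
\end{thm}

This is the decomposition of \cite[Thm.~5.7]{GKK}, with $p=q^l$. We obtain the
principal series for almost every $x$, which is all that the direct integral
involves. In \cite{GKK} they are also constructed for each individual $x$.

\section*{Proofs}

\section{The operators $K$ and $E$}\label{sec:gen}

\subsection{A spanning family for $\hat M$}

For a basis vector $f=f_{m,p,t}$ put
\[
L_f=(\omega_{f_{m,p,1},f_{0,t,1}}\ot\Id)(W),\qquad
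\text{where }\ \omega_{u,v}(x)=\langle xu,v\rangle .
\]
This is $Q(t,p,m)^*$ in the notation of \cite{GKK}. By \eqref{eq:W}, a slice of
$W$ between two basis vectors is either $0$ or some $L_f$. So the $L_f$ span a
$\si$-weakly dense subspace of $\hat M$. For $f_i=f_{m_i,p_i,t_i}$, formula
\eqref{eq:W} gives
\begin{equation}\label{eq:L}
\langle L_ff_1,f_2\rangle=|t_2/t_1|\,a_{t_2}(t,t_1)\,a_{p_2}(p,p_1)
\end{equation}
if the weights of $f,f_1,f_2$ have the form $(k,l),(l,r),(k,r)$, and $0$
otherwise. Indeed, this condition on the weights amounts to $m=m_2-m_1$ together
with the values of $m_1$ and $|p_1|$ in \eqref{eq:W}. The sign of $p_1$ is forced
by the support of $a$.

In particular $L_f$ preserves right weights. So $K'$ is affiliated to $\hat M'$,
and $K$ is affiliated to $\hat M$. Let $P_k\in\hat M$ be the projection onto the
left weight $k$.

Say that an operator has \emph{type} $(\si,\tau)$ if it maps each sector
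$(\ep,\et)$ into the sector $(\si\ep,\tau\et)$. For $b=(k,l,\si,\tau)$ let
$\hat M_b$ consist of the elements of $P_k\hat MP_l$ of type $(\si,\tau)$. By
\eqref{eq:L}, $L_f\in\hat M_b$ if $f\in\cK_b$. Taking the component of a given
type in $P_kyP_l$ is $\si$-weakly continuous in $y$. Hence $\hat M_b$ is the
$\si$-weakly closed span of the $L_f$ with $f\in\cK_b$, and $P_k\hat MP_l$ is the
direct sum of four spaces $\hat M_b$.

\begin{lemma}\label{lem:sep}
Let $y\in\hat M$.
\begin{enumerate}
\item[(i)] For $f=f_{m,p,t}$ we have $\hat\La(L_f)=|t|f$. Hence $yf=0$ if and
only if $yL_f=0$.
\item[(ii)] If $y$ vanishes on the block $(k,k,+,+)$, then $yP_k=0$.
\item[(iii)] If $y$ vanishes on all blocks with $\ep=-$, then $y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $M$ does not act on the third factor,
$\langle f_{m,p,1},xf_{0,t,1}\rangle=\langle|t|f,\La(x)\rangle$ for
$x\in D(\La)$. So (i) follows from \eqref{eq:dualGNS} and
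$\hat\La(yL_f)=y\hat\La(L_f)$. In case (ii), $y$ annihilates
$\hat M_{(k,k,+,+)}$ by (i), and this space contains $P_k$. For (iii), fix $t<0$.
Then $yL_{f_{m,p,t}}=0$ for all $m,p$, while $WW^*=1$ gives
$\sum_{m,p}L_{f_{m,p,t}}L_{f_{m,p,t}}^*=1$.
\end{proof}

\subsection{The closure of $E_0$}

\begin{lemma}\label{lem:closure}
We have $E=(E_0^\dag)^*$, so $E^*$ is the closure of $E_0^\dag$. Moreover, $E$ is
injective on the block $(k,l,+,+)$ if $k<l$.
\end{lemma}

\begin{proof}
We work block by block. On one-sided blocks $E_0$ is bounded. On the block
$(k,l,+,+)$ the operator $\tilde E=(E_0^\dag)^*$ is given on its maximal domain
by
\begin{equation}\label{eq:Emax}
c(\tilde Ev)(t)=q^{(k+1)/2}\rho(t)v(qt)-q^{-(k+1)/2}\rho(q^{(k+l)/2}t)v(t).
\end{equation}
We must show that $\langle\tilde Ev,u\rangle=\langle v,E_0^*u\rangle$ for
$v\in D(\tilde E)$ in this block and $u\in D(E_0^*)$ in the block $(k+2,l,+,+)$.
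Put $d=\frac12(k-l)$. The conjugation $J$ changes the signs of both weights, and
$JE_0J=-E_0^\dag$. It therefore turns the assertion for $d$ into the assertion
for $-d-1$, and we may assume $d\ge0$.

By summation by parts, the difference of the two inner products is a constant
multiple of
\[
\lim_{t\to\infty}\rho(t/q)\,v(t)\,\overline{u(t/q)} .
\]
Put $w(t)=tv(t)$. As $\rho(t)-t$ is bounded for $t>0$, \eqref{eq:Emax} shows that
$q^dw(qt)-w(t)$ is square summable. Since $q^d\le1$, the Cauchy--Schwarz
inequality gives $w(q^{-j})=O(\sqrt j)$ as $j\to\infty$. A non-zero limit would
thus force $|u(q^{-j})|\ge C/\sqrt j$ for large $j$, with $C>0$. This contradicts
$u\in\ell^2$.

Finally, if $Ev=0$, then $v(t)=q^{d+1}(1+O(t^{-2}))\,v(qt)$ as $t\to\infty$, and a
non-zero $v$ vanishes nowhere. For $d\le-1$ such a $v$ does not tend to $0$.
\end{proof}

\subsection{Affiliation of $E$}

Put $E_0'=\hat JE_0\hat J$, with closure $E'=\hat JE\hat J$. For a basis vector
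of right weight $r$,
\[
cE_0'f_{m,p,t}=-q^{(r+1)/2}\rho(t/q)f_{m+1,p,t/q}+q^{-(r+1)/2}\rho(p)f_{m+1,qp,t}.
\]
We claim that
$\langle L_fE_0'f_1,f_2\rangle=\langle L_ff_1,E_0'^{\,\dag}f_2\rangle$ for all
basis vectors. Both sides vanish unless $f,f_1,f_2$ have weights
$(k,l),(l,r),(k,r+2)$. In that case, by \eqref{eq:L}, their difference multiplied
by $c\,|t_1/t_2|$ is
\begin{multline*}
-q^{(r+3)/2}\bigl[\rho(t_1/q)a_{t_2}(t,t_1/q)-\rho(t_2)a_{qt_2}(t,t_1)\bigr]
a_{p_2}(p,p_1)\\
+q^{-(r+1)/2}a_{t_2}(t,t_1)
\bigl[\rho(p_1)a_{p_2}(p,qp_1)-\rho(p_2/q)a_{p_2/q}(p,p_1)\bigr].
\end{multline*}
By Lemma \ref{lem:contig} this equals
\[
a_{t_2}(t,t_1)\,a_{p_2}(p,p_1)
\Bigl(q^{-(r+1)/2}\frac{p_1p_2}{p}-q^{(r+1)/2}\frac{t_1t_2}{t}\Bigr).
\]
Where the first two factors are non-zero, both fractions are positive. The
weights show that their quotient is $q^{r+1}$. This proves the claim.

By Lemma \ref{lem:closure} we conclude that $L_fE_0'\subset E'L_f$, and hence
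$L_fE'\subset E'L_f$. The bounded operators $y$ with $yE'\subset E'y$ form a
weakly closed subspace, which therefore contains $\hat M$. So $E'$ is affiliated
to $\hat M'$. It follows that $E$, and with it $\Om$, is affiliated to $\hat M$.

\section{The Casimir operator}\label{sec:cas}

\subsection{Symmetries}

A direct computation from \eqref{eq:E} gives, on $\cK_0\cap\cK_b$,
\begin{equation}\label{eq:EE}
\tfrac12c^2E_0^\dag E_0=\Om_0+\mu(q^{k+1}),\qquad
\tfrac12c^2E_0E_0^\dag=\Om_0+\mu(q^{k-1}),
\end{equation}
where, with $p=\ga q^{(k+l)/2}t$,
\begin{equation}\label{eq:Jac}
2\Om_0\de_t=-\ga\rho(p)\rho(t)\,\de_{qt}+q^{-1}(q^k+\ga q^l)\ka(t)\,\de_t
-\ga\rho(p/q)\rho(t/q)\,\de_{t/q}.
\end{equation}
The conjugation $\hat J$ interchanges $k$ and $l$, and multiplies $\de_t$ by a
constant times $\ga^{\chi(t)}$. Hence $\hat J\Om_0\hat J=\ga\Om_0$. Likewise $J$
maps the block $(k,l,\ep,\et)$ to $(-k,-l,\et,\ep)$, and $J\Om_0J=\Om_0$.

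\begin{proof}[End of the proof of Proposition \ref{prop:aff}]
The quadratic form of $E^*E$ is the closure of that of $E_0^\dag E_0$. So on each
block $\Om$ is the Friedrichs extension of $\Om_0$. On two-sided blocks $\ga=1$,
and Friedrichs extensions are preserved by antiunitary equivalences. On
one-sided blocks $\Om_0$ is bounded. In both cases $\hat J\Om\hat J=\ga\Om$.
\end{proof}

Since $\Om'$ is affiliated to $\hat M'$, every $y\in\hat M$ of type $(\si,\tau)$
satisfies
\begin{equation}\label{eq:graded}
y\,h(\Om)=h(\si\tau\Om)\,y\qquad\text{for all bounded Borel functions }h.
\end{equation}
Let $V\in\hat M$ be the partial isometry in the polar decomposition of $E$. It
maps the block $(k,l,\ep,\et)$ into $(k+2,l,\ep,\et)$, and commutes with $\Om$ by
\eqref{eq:graded}. By Lemma \ref{lem:closure}, $EE^*$ is the Friedrichs extension
of $E_0E_0^\dag$, so both identities in \eqref{eq:EE} hold for $E$ and $\Om$.
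Consequently:
\begin{equation}\label{eq:V}
\parbox{0.85\textwidth}{$V$ is a unitary between the blocks $(k,l,\ep,\et)$ and
$(k+2,l,\ep,\et)$, once the eigenspace of $\Om$ for $-\mu(q^{k+1})$ has been
removed from each.}
\end{equation}

\subsection{One-sided blocks}

Let $\alpha,\beta$ be real with $\alpha\beta<1$. Consider the Jacobi matrix
indexed by $j\ge0$ with diagonal entries $\frac12(\alpha+\beta)q^{2j}$ and
off-diagonal entries $\frac12\sqrt{(1-q^{2j+2})(1-\alpha\beta q^{2j})}$. Its
spectral measure is the orthogonality measure of the Al-Salam--Chihara
polynomials. This measure is equivalent to Lebesgue measure on $[-1,1]$ plus
point masses at $\mu(\alpha q^{2i})$ and $\mu(\beta q^{2i})$, for those $i\ge0$
for which the argument exceeds $1$ in modulus. See \cite[\S3]{AI}, or
\cite[Thm.~2.5]{AW} with two parameters equal to zero.

Suppose that $\ep=-$, and that either $\et=+$ or $k+l\ge0$. Then $t=-q^{j+1}$
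with $j\ge0$. Up to the signs of the basis vectors, \eqref{eq:Jac} is the above
matrix with
\[
\alpha=-q^{k+1},\qquad\beta=\et q^{l+1}.
\]
So the spectrum is simple, $-\mu_n$ is an eigenvalue if $k<-n$, $\et\mu_n$ is an
eigenvalue if $l<-n$, and there are no others. The remaining one-sided blocks
are images of these under $J$. This proves Proposition \ref{prop:spec} for
one-sided blocks.

\subsection{The action of $L_f$ on eigenfunctions}

The point of the next lemma, which is a version of \cite[Lemma~9.4]{GKK}, is that
$S_f$ does not depend on the block.

\begin{lemma}\label{lem:symbol}
Let $f=f_{0,p,t}$ lie in the block $(k,k,\si,\tau)$, with $\si,\tau$ arbitrary.
There is an analytic function $S_f$ on $\C\setminus\{0\}$ with the following
property. Let $b=(k,l,\ep,\et)$, define $b'$ and $\varsigma$ by
\eqref{eq:bprime}, and suppose that Proposition \ref{prop:spec} holds for $b$ and
$b'$. Then
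\[
(\Upsilon_{b'}L_f\Upsilon_b^*g)(x)=\varsigma\,S_f(\la)\,
\frac{A_{b'}(\la)}{A_b(\si\tau\la)}\,g(\si\tau x),
\qquad x=\mu(\la)\in I_{b'}\cap\si\tau I_b,
\]
and the left hand side is $0$ for all other $x$.
\end{lemma}

\begin{proof}
By \eqref{eq:graded} the left hand side has the form $C(x)g(\si\tau x)$, with $C$
bounded and supported in $I_{b'}\cap\si\tau I_b$. Taking $g=\Upsilon_b\de_{t_1}$
gives
\begin{equation}\label{eq:C}
C(x)\,g_b(\si\tau x,t_1)=\sum_{t_2}\langle L_f\de_{t_1},\de_{t_2}\rangle\,
g_{b'}(x,t_2)
\end{equation}
in $L^2(I_{b'})$. In particular $C$ is real. Put $j=\chi(t_2/t_1)$, which is also
$\chi(p_2/p_1)$, and put $\ga'=\si\tau\ga$. By \eqref{eq:L} and Lemma
\ref{lem:asym}, for fixed $j$,
\[
\langle L_f\de_{t_1},\de_{t_2}\rangle\longrightarrow
\si\tau\varsigma\,(\ga'q)^j\,h_t(j)h_p(j)\qquad\text{as }t_1\to0 .
\]
The same lemma shows that, for every $N$, these matrix elements are
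$O(q^{N|j|})$ uniformly for small $t_1$. So
$S_f(\la)=\si\tau\sum_jh_t(j)h_p(j)(-q/\la)^j$ converges for all $\la\neq0$.

The function $\sum_s(1+|\chi(s)|)^{-2}g_{b'}(x,s)^2$ is integrable, hence finite
for almost every $x$. Together with \eqref{eq:A}, this gives
\[
|\la|^{\chi(t_1)}\,|g_{b'}(x,t_2)|\le C_x(1+|j|)\,|\la|^{|j|}
\qquad\text{for }|t_1|\le1 .
\]
Thus for almost every $x$ the series in \eqref{eq:C} converges absolutely when
$t_1$ is small. By dominated convergence it equals
\[
\varsigma\,\Re\bigl(S_f(\la)A_{b'}(\la)(-\ga'\la)^{-\chi(t_1)}\bigr)
+o\bigl(|\la|^{-\chi(t_1)}\bigr).
\]
Comparison with \eqref{eq:A} for the left hand side of \eqref{eq:C} yields
$C(x)A_b(\si\tau\la)=\varsigma S_f(\la)A_{b'}(\la)$.
\end{proof}

\subsection{Two-sided blocks}

Fix $k$ and put $b_0=(k,k,+,+)$. Let $I$ be the union of the sets $I_b$ over the
blocks with $\ep=-$ and left weight $k$. By the last two rows of the table,
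$I=[-1,1]\cup D_k$.

\begin{lemma}\label{lem:corner}
The space $\hat M_{b_0}$ consists of the operators $h(\Om)P_k$ with $h$ a bounded
Borel function.
\end{lemma}

\begin{proof}
These operators form a $\si$-weakly closed subspace of $\hat M_{b_0}$. Let
$f\in\cK_{b_0}$ be a basis vector, and put $h=\one_IS_f$. Apply Lemma
\ref{lem:symbol} with $b'=b$. It shows that $L_f$ acts as $h(\Om)$ on every block
with $\ep=-$ and left weight $k$, and in particular that $h$ is bounded. So
$L_f=h(\Om)P_k$ by Lemma \ref{lem:sep}(iii).
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:spec}]
Consider the measure $\mathfrak m(B)=\hat\varphi(\one_B(\Om)P_k)$. The map
$h\mapsto\hat\La(h(\Om)P_k)$ extends to an isometry $L^2(\mathfrak m)\to\cK$ that
intertwines multiplication by $x$ with $\Om$. Its range contains $\cK_{b_0}$ by
Lemmas \ref{lem:corner} and \ref{lem:sep}(i). Hence $\Om$ has simple spectrum on
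$\cK_{b_0}$. By Lemma \ref{lem:sep}(ii),(iii), a projection $\one_B(\Om)P_k$
vanishes on $\cK_{b_0}$ if and only if it vanishes on all blocks with $\ep=-$.
So $I_{b_0}=I$, as asserted.

Now let $k<l$. By Lemma \ref{lem:closure}, $V$ is injective on the block
$(k,l,+,+)$. By \eqref{eq:V}, this block is therefore unitarily equivalent to the
block $(k+2,l,+,+)$ with the eigenspace for $-\mu(q^{k+1})$ removed. Descend from
the block $(l,l,+,+)$. The only points that are ever removed are the $-\mu_n$
with $n<l$, and each of them disappears at $k=n-1$. This gives the first row of
the table for $k\le l$. For $k>l$, apply $\hat J$.
\end{proof}

\section{Generators of $\hat M$}\label{sec:main}

\subsection{The eigenspaces}

The operators $V$, $U^{+-}$ and $U^{-+}$ commute with $K'$ and $\Om'$. Fix $l$
and $x=\pm\mu_n$ with $n\equiv l+1\pmod2$. Let $\cL_{l,x}$ be the joint
eigenspace for $K'=q^{l/2}$ and $\Om'=x$. The table shows that $\cL_{l,x}\neq0$
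exactly when $x\in D_l$. In that case put
\[
(\ep_0,\et_0)=
\begin{cases}
(+,+)&\text{if }x=\mu_n,\\
(+,-)&\text{if }x=-\mu_n\text{ and }l>n,\\
(-,+)&\text{if }x=-\mu_n\text{ and }l<-n.
\end{cases}
\]
By the table, $\cL_{l,x}$ has an orthonormal basis made of three strings, indexed
by the left weight $k\equiv l\pmod2$:
\begin{equation}\label{eq:strings}
\begin{array}{llll}
\xi_k&\text{for all }k,&\text{in the sector }(\ep_0,\et_0),&\Om\xi_k=\mu_n\xi_k;\\
\zeta_k&\text{for }k>n,&\text{in the sector }(\ep_0,-\et_0),&\Om\zeta_k=-\mu_n\zeta_k;\\
\zeta_k&\text{for }k<-n,&\text{in the sector }(-\ep_0,\et_0),&\Om\zeta_k=-\mu_n\zeta_k.
\end{array}
\end{equation}
One of these vectors lies in the block $(l,l,+,+)$, namely $\xi_l$ if $x>0$ and
$\zeta_l$ if $x<0$. Up to phases, the three partial isometries act as follows. By
\eqref{eq:V}, $V$ is the shift along each string. By Definition \ref{def:U},
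$U^{+-}$ interchanges $\xi_k$ and $\zeta_k$ for $k>n$, and $U^{-+}$ does so for
$k<-n$; each kills the remaining basis vectors. So any basis vector can be
carried to any other by a word in $V,V^*,U^{+-},U^{-+}$.

On the range of $\one_{[-1,1]}(\Om)$ the operators $V$, $U^{+-}$, $U^{-+}$ are
unitary.

\subsection{Proof of Theorem \ref{thm:main}}

Let $N$ be the von Neumann algebra generated by $K$, $E$, $U^{+-}$, $U^{-+}$. It
contains $V$, the $P_k$ and the bounded functions of $\Om$.

\medskip\noindent\emph{The inclusion $N\subset\hat M$.}
By Proposition \ref{prop:aff} it suffices to show $U^{\si\tau}P_k\in\hat M$ for
each $k$. Put $b=(k,k,\si,\tau)$. The eigenvalues of $\Om$ on the range of
$U^{\si\tau}P_k$ can be read off from \eqref{eq:strings}. They are points
$\pm\mu_n$, with $k>n$ for $U^{+-}$ and with $k<-n$ for $U^{-+}$. All of these
lie in $I_b$. Hence
\[
U^{\si\tau}P_k=\one_{I_b}(\Om)\,U^{\si\tau}P_k .
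\]
For a basis vector $f\in\cK_b$, let $B_f=\{x\in I_b\mid S_f(x)\ne0\}$, and let
$v_f\in\hat M$ be the partial isometry in the polar decomposition of $L_f$. On
each block, $v_f$ is obtained by replacing the multiplier in Lemma
\ref{lem:symbol} by its phase. Comparing with Definition \ref{def:U}, we get
\[
\one_{B_f}(\Om)\,U^{\si\tau}P_k=
\bigl(\one_{B_f}\,\theta_k\,\overline{\ph S_f}\,\bigr)(\Om)\,v_f\in\hat M .
\]
It remains to see that the sets $B_f$ cover $I_b$ up to a null set. Put
$B=I_b\setminus\bigcup_fB_f$. For every basis vector $f\in\cK_b$, Lemma
\ref{lem:symbol} gives $\one_B(\Om)L_f=0$, so $\one_B(\Om)f=0$ by Lemma
\ref{lem:sep}(i). Thus $\one_B(\Om)$ vanishes on $\cK_b$, and $B$ is null.

\medskip\noindent\emph{The inclusion $\hat M\subset N$.}
Let $f$ be a basis vector in any block $b=(k,l,\ep,\et)$, and put
$b_0=(l,l,+,+)$. Let $B$ be either $[-1,1]$ or a single point of
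$I_b\setminus[-1,1]$, and put $e=\one_B(\Om)$. By the previous subsection there
is a word $u$ in $V,V^*,U^{+-},U^{-+}$ that maps a subspace of $\cK_{b_0}$
isometrically onto $e\cK_b$. Since $u$ is a contraction, $uu^*ef=ef$. Since
$u\in\hat M$, Lemma \ref{lem:sep}(i) gives
\[
eL_f=u\,(u^*eL_f).
\]
The word $u$ has type $(\ep,\et)$ and shifts left weights by $k-l$. So
$u^*eL_f\in\hat M_{b_0}$, and $\hat M_{b_0}\subset N$ by Lemma \ref{lem:corner}.
Hence $eL_f\in N$. Finally, $L_f=\one_{I_b}(\Om)L_f$ by Lemma \ref{lem:sep}(i), so
summing over $B$ gives $L_f\in N$. The $L_f$ span a $\si$-weakly dense subspace
of $\hat M$, and the theorem follows. \qed

\section{Irreducible corepresentations}\label{sec:corep}

\begin{proof}[Proof of Theorem \ref{thm:decomp}]
The joint spectrum of $K'$ and $\Om'$ and its measure class are given by
Proposition \ref{prop:spec}. This yields the displayed decomposition.

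Let $x\in D_l$. The basis vectors in \eqref{eq:strings} have distinct joint
eigenvalues for $K$ and $\Om$. A non-zero invariant subspace of $\cL_{l,x}$
therefore contains one of them, and hence all of them. The three strings are
$\su$-modules. The first is two-sided with Casimir value $\mu_n>1$, so it belongs
to the strange series. The second has a lowest weight and the third a highest
weight, so they belong to the positive and negative discrete series.

For the continuous part put $e=\one_{[-1,1]}(\Om)P_l$. An operator on the range
of $\hat Je\hat J$ that commutes with $\hat M$ and $\Om'$ has the form
$\hat Jy\hat J$, where $y\in e\hat Me$ commutes with $\Om$. Since $\Om$ is
injective, \eqref{eq:graded} shows that $y$ has only components of type $(+,+)$
and $(-,-)$. The element $u=U^{+-}U^{-+}e$ is a unitary of $e\hat Me$ of type
$(-,-)$, and it commutes with $\Om$. By Lemma \ref{lem:corner},
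\[
y=h_1(\Om)e+u\,h_2(\Om)
\]
for bounded Borel functions $h_1,h_2$. The commutant of a direct integral,
together with its diagonal algebra, is the direct integral of the commutants
\cite[Part~II, Ch.~3]{Dix}. So for almost every $x$ the commutant of $W_{l,x}$ is
spanned by the identity and the fibre of $\hat Ju\hat J$. That fibre moves every
sector, so it is not a scalar. The commutant is thus two-dimensional, which is
the last assertion.
\end{proof}

\appendix

\section{Two lemmas on the functions $a_p$}

The first lemma is \cite[Lemma~D.1]{GKK}. We give a direct proof.

\begin{lemma}\label{lem:contig}
For $p,x,y\in I_q$,
\begin{align*}
\rho(y/q)\,a_p(x,y/q)-\rho(p)\,a_{qp}(x,y)&=\frac{py}{qx}\,a_p(x,y),\\
\rho(y)\,a_p(x,qy)-\rho(p/q)\,a_{p/q}(x,y)&=\frac{py}{x}\,a_p(x,y).
\end{align*}
\end{lemma}

\begin{proof}
We may assume $\vartheta=py/x>0$. Write \eqref{eq:a} as
$a_p(x,y)=C\,\Psi(\alpha;\beta;z)$. From $\nu(q\vartheta)=\nu(\vartheta)\vartheta/q$
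we obtain
\begin{align*}
\rho(y/q)\,a_p(x,y/q)&=C\,(q/\vartheta)(1-\alpha^{-1})\,\Psi(q^2\alpha;q^2\beta;z),\\
\rho(p)\,a_{qp}(x,y)&=-C\,(\vartheta/q)\,\Psi(\alpha;\beta;z/q^2).
\end{align*}
This includes the case $y=-q$, where $\alpha=1$. Since
$-q^2/(\vartheta^2\alpha)=z/q^2$, the first relation reduces to
\[
\Psi(\alpha;\beta;z)-\Psi(\alpha;\beta;z/q^2)
=(1-\alpha)\,(z/q^2)\,\Psi(q^2\alpha;q^2\beta;z),
\]
which is clear from the series. For the second relation, interchange $p$ and $y$
in the first and apply the first symmetry in \eqref{eq:sym}.
\end{proof}

\begin{lemma}\label{lem:asym}
Fix $u\in I_q$ and put $\si=\sgn u$. For $w,s\in I_q$ with $\sgn(ws)=\si$, write
$j=\chi(w/s)$.
\begin{enumerate}
\item[(i)] There is a real function $h_u$ on $\Z$ such that
$a_w(u,s)\to\sgn(w)^{j+(1-\si)/2}\,h_u(j)$ as $s\to0$ with $j$ and $\sgn w$ fixed.
\item[(ii)] For every $N$ there are $C,\de>0$ such that
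$|a_w(u,s)|\le Cq^{N|j|}$ whenever $\min(|w|,|s|)\le\de$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the second symmetry in \eqref{eq:sym}, and \eqref{eq:a} applied to $a_w(s,u)$,
\[
a_w(u,s)=C_u\,\sgn(w)^{j+(1-\si)/2}\,(-1)^j\,\nu(uq^j)
\sqrt{\frac{(-\ka(w))_\infty}{(-\ka(s))_\infty}}\
\Psi\Bigl(\frac{-q^2}{\ka(u)};\,q^2\ka(s/u);\,\si q^{2-2j}\Bigr),
\]
with a real constant $C_u$. This gives (i).

For (ii), first let $j\le0$ and $|s|\le1$. The arguments of $\Psi$ are then
bounded, and $(-\ka(s))_\infty\ge(q^2)_\infty>0$. With $i=\max(0,|j|-\chi(s))$ we
have $(-\ka(w))_\infty\le Cq^{-i(i+1)}$. Hence
\[
|a_w(u,s)|\le C\,q^{\frac12(j^2-i^2)-C'|j|}
\le C\,q^{\frac12|j|\min(|j|,\chi(s))-C'|j|},
\]
where $C$ and $C'$ depend only on $u$ and $q$. This proves (ii) for $j\le0$, on
taking $\chi(s)\ge2(N+C')$. The case $j>0$ follows from
$|a_w(u,s)|=q^{-j}|a_s(u,w)|$, which is a consequence of \eqref{eq:sym}.
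\end{proof}

\end{document}
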